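# The Optimal Poincaré Section for OGY Control of Haken-Like Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mombeini compared five Poincaré sections for OGY stabilization of an equilibrium of the Lorenz, Chen and Lü systems. In those simulations the singular perturbation slow manifold gave the least square error. We solve the underlying problem over all closed sections and all OGY rules, for a class of analytic systems in any dimension. There is an analytic section on which OGY control comes arbitrarily close to the least error attainable by any control. For the three systems this holds from almost every initial state, and every closed section with this property contains ours. Each of the five earlier sections is strictly worse, whatever rule is used on it. With the input in the second equation, there are explicit initial states from which held controls on the slow manifold lose factors of more than 1.8 (Lorenz), 22 (Chen) and 24 (Lü).

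## 1. Introduction

The method of Ott, Grebogi and Yorke (OGY) [1] changes the control only when the trajectory meets a Poincaré section. Mombeini [2] asked which section is best for Haken-like systems and gave numerical evidence for the slow manifold. Related work optimizes the shape of the pulse [3], analyses its length [4], or stabilizes the Lorenz origin by impulses on a chosen set [5]. I know of no earlier determination of the best section.

The surface used here comes from singular optimal control. Treating the actuated coordinate as a control is the classical construction of singular and optimal sliding surfaces [6,7] and of cheap control limits [8]. Holding an input so as to return to a surface is familiar from sampled sliding modes [9]. The new results are that a memoryless OGY rule realizes this optimum globally and that no other section does (Theorem 1), together with lower bounds for all rules on the sections of [2] (Theorems 2 and 3).

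Part 2 states the problem and Part 3 the properties of a proper manifold. Part 4 checks the hypotheses for Haken-like systems. Part 5 constructs the optimal manifold and proves its properties. Part 6 compares it quantitatively with the slow manifold, and Part 7 concludes. No simulation is used.

## 2. OGY Method

Put the target equilibrium at the origin and write $X=(\xi,\eta)\in\mathbb R^m\times\mathbb R$, where $\eta$ is the actuated coordinate:

$$\dot\xi=f(\xi)+\eta g(\xi),\qquad \dot\eta=h(\xi,\eta)+u. \tag{1}$$

The functions $f,g,h$ are real analytic, with $f(0)=0$ and $h(0)=0$. Let $A=Df(0)$ and $g_0=g(0)$, and let $J$ be the Jacobian of (1) at the origin. Constants $C$ may change from line to line. We assume:

- **(H1)** $|f(\xi)|\le C|\xi|(1+|\xi|^2)$ and $|g(\xi)|\le C(1+|\xi|^2)$.
- **(H2)** The pair $(A,g_0)$ is controllable.
- **(H3)** $J$ and $A_c=A-g_0g_0^TP$ have no common eigenvalue, where $P>0$ solves $A^TP+PA-Pg_0g_0^TP+I=0$.

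Error and effort are

$$\mathrm{Err}=\int_0^\infty|X|^2dt,\qquad \mathrm{Eff}=\int_0^\infty u^2dt .$$

They are the limits, as $T\to\infty$, of $T$ times the averages used in [2].

A *held control* on a section $S$ is piecewise constant, has finitely many jumps in bounded time, and jumps only when $X\in S$. Its initial value is free. This covers any gain, any control window, one-sided crossings and rules with memory.

For most lower bounds we allow more. A locally integrable control is *admissible* on $S$ if, on each open time interval during which $X\notin S$, it is piecewise constant with at most one jump. This also covers pulses switched off by a timer. Let $\mathrm{Err}_S(X_0)$ be the infimum of the error over admissible controls.

Finally, regard $\eta$ as a free input and define

$$V(\xi_0)=\inf_{\eta\in L^2}\Big\{\int_0^\infty(|\xi|^2+\eta^2)\,dt:\ \dot\xi=f+\eta g,\ \xi(0)=\xi_0\Big\},\qquad D=\{V<\infty\}. \tag{2}$$

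Every control in (1), of OGY type or not, has $\mathrm{Err}\ge V(\xi_0)$.

## 3. Discussion on a Proper Manifold for the Poincaré Map

Let $\Omega\subset D$ be an open set containing $0$, with $D\setminus\Omega$ of measure zero. We call a graph $\Sigma=\{\eta=Y(\xi),\ \xi\in\Omega\}$ *proper* if it has the following properties.

**3.1 Property 1 (least error).** For each $\varepsilon>0$ there is a function $u_\varepsilon$ on $\Sigma$ that defines the rule "at each visit to $\Sigma$, set $u=u_\varepsilon(X)$ and hold it". From any nonzero $X_0\in\Sigma$, the times between visits are bounded below, $X\to0$ exponentially, and

$$\mathrm{Err}\le(1+\varepsilon)V(\xi_0),\qquad \mathrm{Eff}\le C|\xi_0|^2 .$$

Here $C$ is independent of $\varepsilon$ and locally uniform in $\xi_0$.

**3.2 Property 2 (efficient approach).** Let $\xi_0\in\Omega$ and $d=\eta_0-Y(\xi_0)\neq0$. As $K\to\infty$, one initial pulse followed by such a rule achieves $\mathrm{Eff}\le K$ and

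$$\mathrm{Err}\le V(\xi_0)+\frac{d^4}{3K}+O(K^{-2}).$$

Every control of any kind with $\mathrm{Eff}\le K$ has

$$\mathrm{Err}\ge V(\xi_0)+(1-o(1))\frac{d^4}{4K}.$$

**3.3 Property 3 (uniqueness).** Let $S$ be closed and $\xi_0\in\Omega\setminus\{0\}$. If $\mathrm{Err}_S(\xi_0,\eta_0)=V(\xi_0)$ for some $\eta_0$, then $(\xi_0,Y(\xi_0))\in S$. In particular, a closed section that attains the least error from almost every initial state contains $\Sigma$.

## 4. Haken-Like Systems

The three systems have the form

$$\dot x=\sigma(y-x),\qquad \dot y=\rho x+\gamma y-xz,\qquad \dot z=xy-bz .$$

The target is $(e,e,R)$, where $R=\rho+\gamma$ and $e=\sqrt{bR}$. The target $(-e,-e,R)$ is equivalent by symmetry.

| System | $\sigma$ | $\rho$ | $\gamma$ | $b$ | $R$ | $e^2$ |
|---|---|---|---|---|---|---|
| Lorenz | 10 | 28 | −1 | 8/3 | 27 | 72 |
| Chen | 35 | −7 | 28 | 3 | 21 | 63 |
| Lü | 36 | 0 | 20 | 3 | 20 | 60 |

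Since [2] does not specify where the input enters, we allow it to be added to any one of the three equations. This gives nine cases.

### 4.1 The Sections to Be Compared

The sections in [2] are a plane of constant $x$, a plane of constant $y$, two manifolds defined by the slow eigenvectors of the Jacobian, and the first order slow manifold

$$S_1:\quad x=y+\sigma^{-1}y(z-R).$$

The two eigenvector manifolds are tangent at the equilibrium to the slow eigenplane of $J$.

Call a closed section $S$ *misaligned* if there is a vector $c$ such that $c\cdot X=o(|X|)$ as $X\to0$ in $S$, and $c\cdot(v,-g_0^TPv)\ne0$ for every complex eigenvector $v$ of $A_c$.

### 4.2 Verification of the Hypotheses

**Proposition.** *In all nine cases, (H1)–(H3) hold, $D$ omits at most one point of $\mathbb R^2$, and the five sections above are misaligned.*

*Proof.* In each case $f$ is linear and $g$ is affine, which gives (H1). Let $B$ be the input direction and $w(\lambda)=\operatorname{adj}(\lambda I-J)B$. For input in $x$, $y$ and $z$ respectively,

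$$\begin{aligned}
w&=\big((\lambda-\gamma)(\lambda+b)+e^2,\ -\gamma(\lambda+b)-e^2,\ e(\lambda-2\gamma)\big),\\
w&=\big(\sigma(\lambda+b),\ (\lambda+\sigma)(\lambda+b),\ e(\lambda+2\sigma)\big),\\
w&=\big(-\sigma e,\ -e(\lambda+\sigma),\ \lambda(\lambda+\sigma-\gamma)\big).
\end{aligned}$$

Write $N(\lambda)=w(\lambda)\cdot w(-\lambda)=\lambda^4-N_1\lambda^2+N_0$. The pairs $(N_1,N_0)$ are:

| Input | Lorenz | Chen | Lü |
|---|---|---|---|
| $x$ | (−566/9, 96032/9) | (1514, 219618) | (749, 110400) |
| $y$ | (2512/9, 272000/9) | (2522, 330750) | (2661, 334368) |
| $z$ | (193, 14400) | (112, 154350) | (316, 155520) |

Such a quartic is reducible over $\mathbb Q$ only if $N_1^2-4N_0$ is a square, or if $N_0$ and one of $N_1\pm2\sqrt{N_0}$ are squares. The positive values of $N_1^2-4N_0$ are $4\cdot353431$, $119401$, $4\cdot1259371$ and $5743449$, and none is a square. The only square $N_0$ is $14400$, and $193\pm240$ are not squares. So $N$ is always irreducible.

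In the order $(\xi,\eta)$ we have $w=(\operatorname{adj}(\lambda I-A)g_0,\ \det(\lambda I-A))$. If (H2) failed, these entries would have a common root, which would give a proper rational factor of $N$. So (H2) holds, and the entries of $w$ are linearly independent.

Kalman's return difference identity says that $N(\lambda)=M(\lambda)M(-\lambda)$, where $M$ is the characteristic polynomial of $A_c$. Hence the eigenvalues of $A_c$ have degree four over $\mathbb Q$. The characteristic polynomial of $J$ is the rational cubic

$$\chi(\lambda)=\lambda^3+(\sigma-\gamma+b)\lambda^2+\big((\sigma-\gamma)b+e^2\big)\lambda+2\sigma e^2,$$

so (H3) holds.

If $A_cv=\lambda v$, then $(v,-g_0^TPv)$ is proportional to $w(\lambda)$, by (H2). The two coordinate planes and $S_1$ have normals $(c_1,c_2,ec_3)$ with rational $c_i$. For these, $c\cdot w$ is a multiple of a nonzero rational polynomial of degree at most two. For the slow eigenplane, $c$ is a left eigenvector of $J$, so $c\cdot w$ divides $\chi$. In neither case can $c\cdot w$ vanish at a root of $N$. Thus all five sections are misaligned.

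By (H2), $D$ contains a neighbourhood of $0$. It remains to steer into that neighbourhood.

- *Input in $y$.* Use $y$ to bring $x$ to $e$, then keep $y=e$. Now $z\to R$.
- *Input in $z$.* Here $\ddot x+(\sigma-\gamma)\dot x=-\sigma x(z-R)$. If $(x,y)\ne(0,0)$, choose a smooth $x(t)$ with the given initial value and derivative, equal to $e$ for $t\ge1$. Arrange that its zeros are simple and that the left side vanishes at them. The equation then defines a smooth $z(t)$.
- *Input in $x$.* For Lorenz, $x\equiv e$ gives a stable linear system. For Chen and Lü, put $(y,z-\rho)=\varrho(\cos\phi,\sin\phi)$. While $\varrho>0$, the input prescribes $\dot\phi$ freely and does not enter $\dot\varrho$. At $\phi=0$ we have $\dot\varrho=\gamma\varrho>0$, and at $\phi=-\pi/2$ we have $\dot\varrho\le-b\varrho$. Rotate quickly to the appropriate angle, wait for the target radius, and rotate quickly to the target angle. ∎

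## 5. OGY Control on the Optimal Manifold

**Theorem 1.** *Under (H1)–(H3), $V$ is analytic on an open set $\Omega\ni0$ of full measure in $D$, and*

$$\Sigma=\{\eta=Y(\xi),\ \xi\in\Omega\},\qquad Y=-\tfrac12\nabla V\cdot g,$$

*has Properties 1, 2 and 3.*

### 5.1 Motivation and Construction

Where $V$ is smooth it satisfies the Hamilton–Jacobi equation $|\xi|^2+\nabla V\cdot f-Y^2=0$. With $s=\eta-Y(\xi)$, every solution of (1) then obeys

$$\frac{d}{dt}V(\xi)+|X|^2=s^2 . \tag{3}$$

So the avoidable error is exactly $\int s^2$, and the trajectory should make short hops along $\Sigma$.

We first collect three facts about (2). The integral in (2) is called the cost.

**Compactness.** By (H1), $|\frac d{dt}\log(1+|\xi|^2)|\le C|X|^2$. A solution of finite cost therefore has $\xi\to0$ and

$$\sup_t\log(1+|\xi(t)|^2)\le C\int_0^\infty|X|^2dt. \tag{4}$$

In a sequence of bounded cost, the $\xi_j$ are bounded and equicontinuous. Along a subsequence, $\xi_j$ converges locally uniformly and $X_j$ converges weakly in $L^2$. The limit is a solution, because the equation is affine in $\eta$.

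Hence minimizers exist and $V$ is lower semicontinuous. If the costs tend to $V(\lim\xi_j(0))$, then the limit is a minimizer, and convergence of norms makes the $L^2$ convergence strong.

**Local solution.** Lukes' theorem [10] gives, for analytic $f,g$ under (H2), an analytic solution $V_0=\xi^TP\xi+O(|\xi|^3)$ of the Hamilton–Jacobi equation near $0$. By (4), solutions of small cost stay in its domain. By (3), $V=V_0$ on a small sublevel set $\mathcal N$ of $V_0$. There the minimizer is unique, stays in $\mathcal N$, and satisfies $\eta=Y(\xi)$.

**Continuity.** Given a minimizer, choose $T$ with $\xi(T)\in\mathcal N$. Using the same input on $[0,T]$ from nearby points shows that $D$ is open and $V$ is upper semicontinuous. So $V$ is continuous on $D$.

The next lemma adapts the standard conjugate point argument; compare [11] for finite horizons.

**Lemma 1.** *There is an open set $\Omega\supset\mathcal N$, of full measure in $D$, on which $V$ is analytic and solves the Hamilton–Jacobi equation. From each point of $\Omega$ the minimizer is unique, stays in $\Omega$, and satisfies $\eta=Y(\xi)$.*

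*Proof.* Consider the Hamiltonian system of $H=|\xi|^2+p\cdot f-\frac14(p\cdot g)^2$:

$$\dot\xi=f+\eta g,\qquad \dot p=-2\xi-L^Tp,\qquad \eta=-\tfrac12p\cdot g,\qquad L=Df+\eta\,Dg .$$

The graph $\Lambda_0$ of $\nabla V_0$ over $\mathcal N$ is forward invariant. Let $\Lambda_k$ be its preimage under the time $k$ map, and let $\Lambda=\bigcup_k\Lambda_k$. This is an immersed analytic $m$-manifold on which $H=0$.

The cost of the forward orbit is an analytic function on $\Lambda$. Its differential is $p\cdot d\xi$, because variations satisfy $\frac d{dt}(p\cdot\delta\xi)=-\delta(|X|^2)$. Call a point of $\Lambda$ *minimizing* if its cost equals $V(\xi)$.

A minimizer with $\xi(T)\in\mathcal N$ is a local minimum of

$$G(\eta)=\int_0^T|X|^2dt+V_0(\xi(T)).$$

The gradient of $G$ is $2\eta+p\cdot g$, where $p$ solves the adjoint equation above with $p(T)=\nabla V_0(\xi(T))$. So every minimizer lifts to an orbit in $\Lambda$ and is analytic in time.

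We use the following observation.

(∗) *Along an orbit in $\Lambda$, if $\dot q=-L^Tq$ and $q\cdot g=0$ on an interval, then $q=0$.*

Indeed, by analyticity $q\cdot g=0$ for all later times. If $q\ne0$, a limit of $q(t_j+\cdot)/|q(t_j)|$ with $t_j\to\infty$ is a nonzero solution of $\dot q=-A^Tq$ orthogonal to $g_0$. This contradicts (H2). In particular, each minimizer has only one lift.

Let $\Omega$ consist of the $\xi\in D$ over which there is exactly one minimizing point, and at that point the projection $\Lambda\to\mathbb R^m$ is a local diffeomorphism. It contains $\mathcal N$.

*Openness.* Let $\xi_j\to\xi_0\in\Omega$. Minimizers from $\xi_j$ converge to the minimizer from $\xi_0$, so they lie in $\mathcal N$ at a common time $k$. Flowing back from $\Lambda_0$ shows that their lifts converge in $\Lambda_k$. Thus all minimizing points over a neighbourhood of $\xi_0$ lie on a single local branch of $\Lambda$. So $\Omega$ is open, $V$ is analytic on it, and $p=\nabla V$.

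*Full measure.* By Sard's theorem, almost every $\xi$ is a regular value of the projection. The regular part of $\Lambda$ is covered by countably many graphs $p=\nabla V_i$, where $V_i$ is the cost. A regular value with two minimizing points lies in one of the sets $\{V_i=V_j,\ \nabla V_i\ne\nabla V_j\}$. These are hypersurfaces, so their union has measure zero.

*Invariance.* Take a minimizer and $t_0>0$. Any minimizer from $\xi(t_0)$, joined to the initial arc, is again a minimizer and hence analytic. So the minimizer from $\xi(t_0)$ is unique.

Suppose $(0,q_0)$ is tangent to $\Lambda$ at time $t_0$. Take $T>t_0$ with $\xi(T)\in\mathcal N$, and propagate this vector to a variation $(\delta\xi,\delta p,\delta\eta)$ on $[t_0,T]$. Extend $\delta\eta$ by zero to $[0,t_0)$.

Since $\delta p(T)=D^2V_0\,\delta\xi(T)$, the function $G''\delta\eta$ vanishes on $[t_0,T]$. Hence $\langle G''\delta\eta,\delta\eta\rangle=0$. The Hessian $G''$ is positive semidefinite, so $G''\delta\eta=0$ on all of $[0,T]$.

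On $[0,t_0]$ this function equals $q\cdot g$, where $\dot q=-L^Tq$ and $q(t_0)=q_0$. By (∗), $q_0=0$. Therefore $\xi(t_0)\in\Omega$, and $\eta=Y(\xi)$ follows from $p=\nabla V$. ∎

The linearized problem has value $\xi^TP\xi$. Its minimizers, which we call *linear minimizers*, are $X=(\xi,-g_0^TP\xi)$ with $\dot\xi=A_c\xi$. If $X$ is a nonzero minimizer of (2) and $t_j\to\infty$, then a subsequence of $X(t_j+\cdot)/|\xi(t_j)|$ converges to a nonzero linear minimizer. We call this a *tail limit*.

**Lemma 2.** *Along a nonzero minimizer, the required input $a(t)=\dot\eta-h(X)$ is not constant on any interval. The same holds for the linearized system.*

*Proof.* The function $a$ is analytic and tends to $0$, so otherwise $a\equiv0$. In the linear case, $X$ is then annihilated by the characteristic polynomials of both $J$ and $A_c$, applied to $d/dt$. By (H3), $X=0$. In the nonlinear case, apply this to a tail limit. ∎

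### 5.2 Properties of the Optimal Manifold

In the coordinates $(\xi,s)$, system (1) becomes

$$\dot\xi=F(\xi)+s\,g(\xi),\qquad \dot s=u-U(\xi,s), \tag{5}$$

where $F=f+Yg$, and $U$ is analytic with $U(0,0)=0$.

**Proof of Property 1.** The origin is exponentially stable for $\dot\xi=F(\xi)$, and every solution in $\Omega$ stays in $\Omega$ and tends to $0$. Kurzweil's converse theorem [12] therefore gives a smooth positive definite $W$ on $\Omega$, with compact sublevel sets and $\nabla W\cdot F<0$ for $\xi\ne0$. Choose a continuous $\kappa:\Omega\to(0,1]$ such that

$$\kappa^2\le\frac{\varepsilon}{1+\varepsilon}\ \text{ everywhere},\qquad \kappa|\xi|\,|\nabla W\cdot g|\le-\nabla W\cdot F\ \text{ where }W\ge1 .$$

From each nonzero point of $\Sigma$ we seek a constant input whose trajectory returns to $\Sigma$ and, until then, satisfies

$$|s|+|\dot s|<\kappa(\xi)|\xi|. \tag{6}$$

Write the starting value of $\xi$ as $r\omega$ with $|\omega|=1$, and divide $\xi,s,u$ by $r$. The scaled system extends analytically to $r=0$, where it is the linearization. We work in the scaled variables at a fixed element of

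$$\widehat\Omega=\{(r,\omega):\ r\ge0,\ |\omega|=1,\ r\omega\in\Omega\}.$$

Let $\xi_*$ be the minimizer from this point. By Lemma 2,

$$U(\xi_*(t),0)=a_0+a_kt^k+O(t^{k+1})$$

for some $k\ge1$ with $a_k\ne0$. Apply $u=a_0+\nu$. For $\nu=0$, Gronwall's inequality gives $|s|+|\xi-\xi_*|=O(t^{k+1})$, and then

$$s=-\frac{a_k}{k+1}t^{k+1}+O(t^{k+2}).$$

The function $s/t$ is analytic in $(t,\nu)$ and equals $\nu$ at $t=0$. By the implicit function theorem, near $(0,0)$,

$$s=t\,(\nu-\bar\nu(t))\,\psi(t,\nu),\qquad \psi>0,\qquad \bar\nu(t)=\frac{a_k}{k+1}t^k+O(t^{k+1}).$$

For small $\theta>0$, the derivative $\bar\nu'$ has no zero in $(0,\theta]$. Take $\nu=\bar\nu(\theta)$. Then the only zeros of $s$ in $[0,\theta]$ are $0$ and $\theta$, and both are simple. For small enough $\theta$, (6) also holds.

These conditions are open. So the same scaled input works on a neighbourhood in $\widehat\Omega$, with first return time at least $\theta/2$. Take a countable, locally finite refinement of this cover. At each point use the input belonging to the first set that contains it, and put $u_\varepsilon(0)=0$. Thus $u_\varepsilon$ is $|\xi|$ times a piecewise constant gain.

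By (6), $\dot W\le0$ wherever $W\ge1$. So $\xi$ stays in the compact set $\{W\le\max(1,W(\xi_0))\}$, which does not depend on $\varepsilon$. Its preimage in $\widehat\Omega$ is compact and meets only finitely many sets of the cover. The return times are therefore bounded below.

By (3) and (6), $\dot V\le-|X|^2/(1+\varepsilon)$, which gives the error bound. On the same compact set, $V$ is comparable to $|\xi|^2$. Also $|X|+|u|\le C|\xi|$ by (5) and (6), with $C$ independent of $\varepsilon$. Exponential convergence and the effort bound follow. ∎

**Proof of Property 2.** Apply $u=-d/\tau$ with $\tau$ small. For $t\le2\tau$, (5) gives

$$\xi=\xi_0+O(\tau),\qquad s=d(1-t/\tau)+O(\tau).$$

The first visit to $\Sigma$ occurs at time $\tau+O(\tau^2)$. Until then $\int s^2=d^2\tau/3+O(\tau^2)$, and the effort is $d^2/\tau+O(1)$. Continue with the rule of Property 1 for $\varepsilon=\tau^2$. By (3), the choice $\tau=d^2/(K-C)$, with $C$ large enough, gives the upper bound.

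Now take any control with effort at most $K$, and put $\Delta=\mathrm{Err}-V(\xi_0)$. We may assume $\Delta\le d^4/K$. By equicontinuity, $\xi$ stays in a fixed compact subset of $\Omega$ during a fixed interval $[0,t_0]$. By (2) and (3), $\int_0^{t_0}s^2\le\Delta$.

Let $t_2$ minimize $|s|$ on $[0,t_0]$, and let $t_1\le t_2$ be the last time at which $|s|=|d|$. On $[t_1,t_2]$ we have $|s|\le|d|$, so $U$ is bounded. Therefore

$$d^2-\Delta/t_0\le2\int_{t_1}^{t_2}|s|\,|u-U|\,dt\le2\sqrt\Delta\,(\sqrt K+C).$$

This gives the lower bound. ∎

For Property 3 we need to show that a nearly optimal trajectory cannot avoid its section. The next lemma also allows rescaling, for use in 5.3.

**Lemma 3.** *Let $r_j\equiv1$ or $r_j\to0$, and let $r_jX_j$ be trajectories of admissible controls $r_ju_j$ on $S$. Suppose that $\xi_j\to\xi_*$ locally uniformly and $\eta_j\to\eta_*$ in $L^2$, where $X_*$ is a nonzero minimizer (a linear one if $r_j\to0$). Then there are no compact interval $I$ of positive length and $\delta>0$ such that $\operatorname{dist}(X_*(t),S/r_j)>2\delta$ on $I$ for all large $j$.*

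*Proof.* Suppose there are, and put $\zeta_j=\eta_j-\eta_*$. For large $j$, the trajectory misses the section at all times in $I$ with $|\zeta_j|<\delta$. At those times $|\dot\zeta_j-u_j|\le C_0$, with $C_0$ independent of $j$.

Cut each component of this time set at its jump, if it has one. On every resulting piece $u_j$ is constant. Apart from at most two pieces that touch the ends of $I$, every piece has an endpoint where $|\zeta_j|=\delta$.

Put $l=\min(|I|/4,\ \delta/(4C_0))$. An affine function with value $\pm\delta$ at one end of an interval has root mean square at least $\delta/2$ on it. So on a nonexceptional piece shorter than $l$, the root mean square of $\zeta_j$ is at least $\delta/4$. If all pieces were shorter than $l$, we would obtain

$$\int_I\zeta_j^2\,dt\ge\delta^2|I|/32,$$

which is false for large $j$.

Hence some piece has length at least $l$, and on it $|u_j|\le C_0+2\delta/l$. Along a subsequence these pieces contain a common interval and the constants $u_j$ converge. Passing to the limit in the equation for $\eta_j$ shows that the input required by $X_*$ is constant there. This contradicts Lemma 2. ∎

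**Proof of Property 3.** Take admissible controls whose errors tend to $V(\xi_0)$. By compactness, a subsequence of their trajectories converges to the minimizer $X_*$, as required in Lemma 3 with $r_j\equiv1$. Since $S$ is closed, that lemma forces $X_*(t)\in S$ for all $t\ge0$. Finally $X_*(0)=(\xi_0,Y(\xi_0))$. This completes the proof of Theorem 1. ∎

### 5.3 Other Manifolds

**Theorem 2.** *Assume (H1)–(H3). Let $S$ be misaligned and $Q\subset D$ compact. There is $c_0>0$ such that*

$$\mathrm{Err}_S(\xi_0,\eta_0)\ge(1+c_0)V(\xi_0)\qquad\text{for all }\xi_0\in Q,\ \eta_0\in\mathbb R .$$

*In particular, this holds for all five sections of [2], in all nine cases.*

*Proof.* By the eigenvector test for observability, $c\cdot X(t)$ does not vanish identically along any nonzero linear minimizer. Taking tail limits, we see that no nonzero minimizer of (2) lies in $S$.

If the theorem failed, there would be admissible trajectories with $0\ne\xi_j(0)\to\xi_0\in Q$ and $\mathrm{Err}_j/V(\xi_j(0))\to1$.

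Suppose $\xi_0\ne0$. A subsequence converges to a minimizer, which lies in $S$ by Lemma 3. This is impossible.

Suppose $\xi_0=0$, and divide the trajectories by $r_j=|\xi_j(0)|$. Along a subsequence $\xi_j(0)/r_j\to\omega$, and the scaled costs tend to $\omega^TP\omega$. By (4), the scaled $\xi_j$ are bounded. The compactness argument of 5.1 then gives convergence to the linear minimizer $X_*$ from $\omega$, locally uniformly in $\xi$ and strongly in $L^2$.

On bounded sets, $S/r_j$ accumulates only on the plane $c\cdot X=0$. So a compact interval on which $c\cdot X_*\ne0$ contradicts Lemma 3. ∎

## 6. Quantitative Comparison

Let the input enter the $y$ equation, and let tildes denote deviations from the equilibrium. The characteristic polynomial of $A_c$ is

$$M(\lambda)=\lambda^2+M_1\lambda+\sqrt{N_0},\qquad M_1=\sqrt{N_1+2\sqrt{N_0}} .$$

The tangent plane $\tilde y=-c_x\tilde x-c_z\tilde z$ of $\Sigma$ satisfies $(c_x,1,c_z)\cdot w=M$. Evaluating at $-2\sigma$ and $-b$ gives

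$$c_x=1-\frac{M(-2\sigma)}{\sigma(2\sigma-b)},\qquad c_z=\frac{M(-b)}{e(2\sigma-b)} .$$

These are approximately $(0.58,0.78)$ for Lorenz, $(0.47,0.76)$ for Chen and $(0.47,0.75)$ for Lü. The tangent plane of $S_1$ is $\tilde y=\tilde x-(e/\sigma)\tilde z$, so even its slope in $x$ has the opposite sign.

**Theorem 3.** *Start at the point of $S_1$ with $\tilde x=\sigma r$ and $\tilde z=er$. For all sufficiently small $r\ne0$, the errors obey the bounds in Table 1. No restriction is placed on the effort of either controller.*

**Table 1**

| System | Every held control on $S_1$ | A held control on $\Sigma$ | Ratio |
|---|---|---|---|
| Lorenz | $>22.5\,r^2$ | $<12.37\,r^2$ | $>1.8$ |
| Chen | $>503\,r^2$ | $<22.6\,r^2$ | $>22$ |
| Lü | $>547\,r^2$ | $<22.79\,r^2$ | $>24$ |

*Proof.* Here $\xi_0=rg_0$, and

$$g_0^TPg_0=\operatorname{tr}A-\operatorname{tr}A_c=M_1-\sigma-b.$$

So $V(\xi_0)=(M_1-\sigma-b)r^2+O(r^3)$, and Theorem 1 gives the column for $\Sigma$.

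For $S_1$ we derive an integral identity and combine it with the error through a multiplier, as in Yakubovich's S-procedure. We may assume $\mathrm{Err}\le1000r^2$. By (4), $\sup|\xi|=O(r)$. All remainder terms below are uniform over these controls.

*The identity.* In this region $S_1$ is the zero set of

$$s_1=y-\frac{x}{1+\tilde z/\sigma},$$

and $\dot s_1=u+\ell(X)$ with $|\ell|+|s_1|\le C|X|$. The function $s_1$ vanishes at time $0$ and at every jump of $u$. So $\int u\dot s_1=0$ between consecutive such times. On a final unbounded interval without jumps, $u=0$ because $s_1,\ell\in L^2$. It follows that $\|u\|_2\le\|\ell\|_2=O(r)$ and

$$\int_0^\infty u\,\dot s_1\,dt=0. \tag{7}$$

*Coordinates.* Write $\chi=\lambda^3+\chi_2\lambda^2+\chi_1\lambda+\chi_0$. Since $b\neq2\sigma$, we may define $\phi_0,\dots,\phi_3$ by

$$\tilde x=r\sigma(\phi_1+b\phi_0),\qquad \tilde y=r\big(\phi_2+(\sigma+b)\phi_1+\sigma b\phi_0\big),$$

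$$\tilde z=re(\phi_1+2\sigma\phi_0),\qquad u=r(\phi_3+\chi_2\phi_2+\chi_1\phi_1+\chi_0\phi_0).$$

Put $\alpha=b+e^2/\sigma$ and $\beta=2e^2$. The $\phi_i$ are bounded in $L^2$, and all nonlinear terms are $O(|\xi||X|)$. So, up to terms of $L^2$ norm $O(r)$,

$$\dot\phi_i=\phi_{i+1}\quad(i\le2),\qquad \dot s_1/r=\phi_3+\alpha\phi_2+\beta\phi_1 .$$

The vector $(\phi_0,\phi_1,\phi_2)$ starts at $(0,1,-\alpha)+O(r)$. It tends to zero because $X,\dot X\in L^2$.

From now on, equalities and inequalities for integrals hold up to $O(r)$. With $I_i=\int\phi_i^2$, integration by parts gives

$$\int\phi_0\phi_1=0,\qquad \int\phi_0\phi_2=-I_1,\qquad \int\phi_0\phi_3=\tfrac12,$$

$$\int\phi_1\phi_2=-\tfrac12,\qquad \int\phi_1\phi_3=\alpha-I_2,\qquad \int\phi_2\phi_3=-\tfrac12\alpha^2 .$$

In particular,

$$\mathrm{Err}/r^2=I_2+N_1I_1+N_0I_0-\sigma-b. \tag{8}$$

For a triple $k=(k_2,k_1,k_0)$, put $[k]=\phi_3+k_2\phi_2+k_1\phi_1+k_0\phi_0$. For two triples $a$ and $k$,

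$$\int[a][k]=I_3+(a_2k_2-a_1-k_1)I_2+(a_1k_1-a_0k_2-a_2k_0)I_1+a_0k_0I_0+T(a,k),$$

where

$$2T(a,k)=a_0+k_0-a_1k_2-a_2k_1+2\alpha(a_1+k_1)-\alpha^2(a_2+k_2).$$

*The bound.* Identify $\chi$ with $(\chi_2,\chi_1,\chi_0)$ and let $n=(\alpha,\beta,0)$. Identity (7) says $\int[\chi][n]=0$. Subtracting it from $\int[k]^2\ge0$ gives

$$d_2I_2+d_1I_1+d_0I_0\ge T(\chi,n)-T(k,k),$$

with

$$d_2=k_2^2-2k_1-\chi_2\alpha+\chi_1+\beta,\qquad d_1=k_1^2-2k_0k_2-\chi_1\beta+\chi_0\alpha,\qquad d_0=k_0^2 .$$

If $d_2\le\mu$, $d_1\le\mu N_1$ and $d_0\le\mu N_0$ for some $\mu>0$, then (8) yields

$$\mathrm{Err}/r^2\ge\frac{T(\chi,n)-T(k,k)}{\mu}-\sigma-b. \tag{9}$$

The following choices satisfy these three conditions. The entries for $d_2$, $T$ and (9) are rounded.

| | Lorenz | Chen | Lü |
|---|---|---|---|
| $\chi$ | (41/3, 304/3, 1440) | (10, 84, 4410) | (19, 108, 4320) |
| $(\alpha,\beta)$ | (148/15, 144) | (24/5, 126) | (14/3, 120) |
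| $k$ | (21.3, 258, 1229) | (14, 178, 1150) | (14.4, 172, 1001) |
| $\mu$ | 50 | 4 | 3 |
| $d_2$ | 48.18 | 2 | 2.69 |
| $d_1$ | 13824.6 | 10068 | 7955.2 |
| $d_0$ | 1510441 | 1322500 | 1002001 |
| $T(\chi,n)$ | 511.21 | 2210.90 | 1574.30 |
| $T(k,k)$ | −1248.78 | 44.24 | −184.07 |
| Right side of (9) | 22.53 | 503.67 | 547.12 |

For small $r$, the last row gives the column for $S_1$. ∎

## 7. Conclusion

For the square error criterion, the best Poincaré section is the singular surface $\eta=-\frac12\nabla V\cdot g$. OGY control on it has the same infimum of error as unrestricted control. For large effort budgets, its excess error is asymptotically within a factor $4/3$ of the least possible. The slow manifold ranked first in the simulations of [2], but no choice of gain, window or pulse length makes it optimal.

These results concern an additive input with no amplitude limit. The optimal rule is nonlinear, and its lower bound on return times depends on $\varepsilon$. From a state off $\Sigma$ it uses one initial pulse. If the controller must instead wait for a first crossing, Property 1 and Theorem 2 compare the sections from that crossing onward.
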